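\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vfix}{V^{\mathit{fix}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\title[Hwang's theorem for Poisson varieties]{Hwang's theorem for Lagrangian fibrations of Poisson varieties}
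\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Hwang's theorem from symplectic to Poisson varieties: if the base of a Lagrangian fibration of a compact K\"ahler Poisson variety is a projective manifold, and the variation of Hodge structure of the fibers is irreducible and not constant, then the base is projective space. For smooth bases of Picard number one, we reach the same conclusion for every fibration of a simply connected compact K\"ahler manifold that is destroyed by a small deformation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal compact K\"ahler variety of dimension $2n$, with a holomorphic Poisson structure that is nondegenerate at a general point. By a \emph{Lagrangian fibration} we mean a surjective morphism $f\colon X\to B$ onto a normal projective variety whose general fiber is a Lagrangian complex torus. Over a dense Zariski open subset $B^\circ\subseteq B$, the sheaf $V=R^1f_*\Q_X$ is a variation of Hodge structure of weight $1$. Our main result is the following.

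\begin{thm}\label{main}
Let $f\colon X\to B$ be a Lagrangian fibration of a compact K\"ahler Poisson variety as above. Suppose that $B$ is smooth and that $V$ is irreducible as a rational variation of Hodge structure.
\begin{enumerate}
\item If $V$ is not constant, then $B\cong\PP^n$.
\item If $V$ is constant, then $B$ is an equivariant compactification of a commutative algebraic group.
\end{enumerate}
\end{thm}

Every smooth projective compactification as in (2) occurs, and neither hypothesis can be dropped (see Remark~\ref{rmk:examples}). When $X$ is an irreducible holomorphic symplectic manifold, $V$ is irreducible by a result of Voisin \cite{Voisin}, and it is not constant because $b_1(X)=0$. In that case, Theorem~\ref{main} is the theorem of Hwang \cite{Hwang08}, extended to K\"ahler manifolds by Greb and Lehn \cite{GL}, and reproved by Bakker and Schnell \cite{BS} and by Li and Tosatti \cite{LT}. These proofs start from Matsushita's theorem \cite{Mat99} that $B$ is a Fano manifold of Picard number one. Nothing of the kind is assumed in Theorem~\ref{main}.

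If we do assume that the Picard number is one, we can dispense with both the Poisson structure and the tori. Call a morphism $f\colon X\to B$ of compact complex manifolds \emph{stable} if, for every deformation $\mathcal X$ of $X$ over a smooth germ, $f$ extends to a morphism from $\mathcal X$ to a deformation of $B$.

\begin{thm}\label{second}
Let $f\colon X\to B$ be a surjective morphism with connected fibers from a simply connected compact K\"ahler manifold onto a projective manifold of Picard number one. If $f$ is not stable, then $B$ is a projective space.
\end{thm}

This also contains Hwang's theorem, because a very general deformation of an irreducible holomorphic symplectic manifold has no divisors.

Besides Hodge theory, we need two substantial inputs. The first collects results of Kebekus \cite{Kebekus}, Hwang and Mok \cite{HM}, and Araujo; see \cite[\S2, Thm.~3.1, Lem.~4.2, Lem.~4.3]{Araujo}.

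\begin{thm}[Kebekus, Hwang--Mok, Araujo]\label{thm:vmrt}
Let $\cK$ be a covering component of minimal degree of the space of rational curves on a uniruled projective manifold $B$, and let $d+1$ be the anticanonical degree of its members. For general $b\in B$, let $\cK_b$ be the normalized space of members through $b$, and $\cC_b\subseteq\PP(T_bB)$ the variety of their tangent directions.
\begin{enumerate}
\item The space $\cK_b$ is smooth and projective of dimension $d-1$, consists of free curves, and is the normalization of $\cC_b$. At a general member $g$ of any component, the embedded tangent space of $\cC_b$ is the projectivized fiber of the ample part of $g^*\shT_B$.
\item A component of $\cC_b$ whose general tangent spaces have a common point is linear.
\item If all components are linear, then the finite cover of $B$ that parametrizes them has a dense open subset $\cP$ which is a $\PP^d$-bundle $\pi\colon\cP\to M$. The members of $\cK$ whose lifts meet $\cP$ are the lines in the fibers.
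\end{enumerate}
\end{thm}

The second input \cite{Lutowski} enters only in Proposition~\ref{prop:flat}.

\begin{thm}[Lutowski]\label{thm:Lutowski}
A Bieberbach group whose rational holonomy representation is isotypic is abelian.
\end{thm}

In the symplectic case, $\shT_B$ is the canonical extension $\shE$ of the Hodge bundle of $V$ \cite{Mat05}. A Poisson structure only gives a morphism $\phi\colon\shE\to\shT_B$. It degenerates along a divisor $\Delta$, and we have no control over the monodromy around $\Delta$. Following \cite{Hwang08,BS}, we restrict $V$ to minimal rational curves and find finitely many projective spaces through a general point of $B$. The problem is to show that there is only one. For Theorem~\ref{main}, we prove that $B$ is birational to a finite quotient of their product. An element of the group that permutes the factors then produces an arc which ends on $\Delta$ and has finite area in the special K\"ahler metric, and we show that no such arc exists. For Theorem~\ref{second}, we reduce to finite monodromy, obtain an action of a vector group on a cover of $B$, and prove incompatible upper and lower bounds for the degrees of its orbits.

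\begin{remark}
For irreducible holomorphic symplectic manifolds, the preprint \cite{OpenAI} announces that the smoothness of $B$ is automatic, and Liu \cite{Liu} proves this when $B$ has quotient singularities. Our results go in a different direction: we keep $B$ smooth and weaken the assumptions on $X$. The stability of fibrations over bases that are not uniruled was studied by Koll\'ar \cite{KollarDef}. When the monodromy is finite, $\phi$ amounts to a space of multivalued vector fields. On Fano manifolds of Picard number one, these are treated in \cite{HM,Hwang07,Hwang09} under the assumption that $\cC_b$ is nonlinear or finite, or that $b_4(B)=1$. The idea of forcing $\cC_b$ to be a cone comes from those papers and from \cite{Araujo}. The remaining case, where $\cC_b$ consists of several linear spaces of positive dimension, does occur \cite{IM}.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:hodge} reviews the positivity of Hodge bundles. In Section~\ref{sec:degeneracy} we study the divisor $\Delta$. In Section~\ref{sec:web} we construct the projective spaces, in a setting that covers both theorems. Sections~\ref{sec:product} and~\ref{sec:picard} contain the two uniqueness arguments, and Section~\ref{sec:proof} finishes the proofs.

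\subsection*{Notation and terminology}
From now on $B$ is a projective manifold of dimension $n$, and $B^\circ$ is the complement of a reduced divisor $D$, which we enlarge when convenient. A \emph{variation} is a polarized complex variation of Hodge structure of type $(1,0)+(0,1)$ with quasi-unipotent local monodromy. We write $(\shV,\nabla)$ for the flat bundle of a variation $V$. Every variation is a direct sum of variations whose local systems are irreducible \cite[Prop.~1.13]{Deligne}. We use the nilpotent orbit theorem, the norm estimates, and the theorem of the fixed part from \cite{Schmid}, and basic facts about free rational curves from \cite[II.3]{KollarBook}.

\section{Hodge bundles and rational curves}\label{sec:hodge}

Let $V$ be a variation on $B^\circ$, and let $D_0\subseteq D$ be the union of the components around which the local monodromy is nontrivial. Then $V$ extends to $B\setminus D_0$. Away from the singular locus of $D$, let $\tilde\shV$ be Deligne's extension, with the eigenvalues of the residues in $(-1,0]$. The Hodge bundle $F^1\shV$ extends to a subbundle of $\tilde\shV$, and then to a reflexive sheaf $\shE=\shE(V)$ on $B$.

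This construction commutes with direct sums, with smooth pullback, and with restriction to curves transverse to $D_0$. If $p$ is the local covering $x=a^e$ near a smooth point of $D=\{x=0\}$, then comparing residues gives
\begin{equation}\label{eq:cover}
a^{e-1}\cdot p^*\shE(V)\subseteq\shE(p^*V)\subseteq p^*\shE(V).
\end{equation}
We say that a morphism $\phi\colon\shE\to\shT_B$ is \emph{tangent} to a reduced divisor $E$ if its image lies in $\shT_B(-\log E)$.

The first lemma goes back to Fujita \cite{Fujita} and Peters \cite{Peters}.

\begin{lem}\label{lem:positive}
\leavevmode
\begin{enumerate}
\item For a local section $s$ of $\shE^\vee$, the function $\log\|s\|$ extends across $D$ as a plurisubharmonic function. In particular, $\|s\|$ is locally bounded.
\item If $B$ is a curve, and no nonzero summand of $V$ has trivial local monodromy everywhere, then every nonzero quotient bundle of $\shE$ has positive degree.
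\end{enumerate}
\end{lem}

\begin{proof}
By Griffiths' curvature formula, $\log\|s\|$ is plurisubharmonic on $B^\circ$. At smooth points of $D$, the norm $\|s\|$ grows at most like a power of a logarithm. So $\log\|s\|$ extends across these points, and then across the remaining set of codimension two.

For (2), let $S\subseteq\shE^\vee$ be a nonzero subbundle. The same argument applies to a local generator $s$ of $\det S$, and so $\deg S\leq0$. If equality holds, then $\log\|s\|$ is harmonic, even at the punctures. The curvature formula then shows that $S$ is a flat unitary summand of $V^\vee$. The eigenvalues of its residue at a puncture lie in $[0,1)$, and their sum is the Lelong number of $\log\|s\|$, which is zero. So this summand has trivial local monodromy.
\end{proof}

\begin{lem}\label{lem:direct-image}
Let $f\colon X\to B$ be a surjective morphism with connected fibers from a compact K\"ahler manifold, and let $V=R^1f_*\C_X$, polarized by a K\"ahler class. The isomorphism $\shV/F^1\shV\cong(F^1\shV)^\vee$ extends to an injection $R^1f_*\shO_X\to\shE^\vee$.
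\end{lem}

\begin{proof}
Let $c$ be the relative dimension. The sheaves $R^jf_*\omega_{X/B}$ are torsion-free, and in codimension one they are the canonical extensions of the corresponding Hodge bundles. This is due to Koll\'ar \cite{KollarDual}, and to Takegoshi \cite{Takegoshi} in the K\"ahler case. They therefore vanish for $j>c$, and the trace map, which is split by the $c$-th power of the K\"ahler class, identifies $R^cf_*\omega_{X/B}$ with $\shO_B$. Relative duality gives an exact sequence
\[
0=\mathcal{E}xt^1(R^cf_*\omega_{X/B},\shO_B)\to R^1f_*\shO_X\to(R^{c-1}f_*\omega_{X/B})^\vee,
\]
and the last term is $\shE^\vee$ by the Hard Lefschetz theorem.
\end{proof}

We shall need to attach a monodromy group to every free rational curve, including those that are not transverse to $D_0$. Let $\cH$ be the smooth space of nonconstant free morphisms $g\colon\PP^1\to B$ with $g(0)\notin D_0$. Call $g$ \emph{transverse} if $g^*D_0$ is reduced.

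\begin{lem}\label{lem:groups}
There are subgroups $G_g$ of the monodromy group of $V$ at $g(0)$, locally constant in $g\in\cH$, such that $G_g$ is the monodromy group of $g^*V$ when $g$ is transverse. For transverse $g$, the variation $g^*V$ is the direct sum of its fixed part and a variation $W$ with $\shE(W)$ ample. The fiber of $W$ at $0$ is $\sum_{\gamma\in G_g}(\gamma-1)V_{g(0)}$.
\end{lem}

\begin{proof}
The transverse morphisms form a dense Zariski open subset of $\cH$, over which the punctured curves $g^{-1}(B\setminus D_0)$ form a topological fiber bundle. Their monodromy groups are therefore locally constant. They extend uniquely to $\cH$, because the complement of a proper analytic subset in a ball is connected. The rest follows from the theorem of the fixed part, semisimplicity, and Lemma~\ref{lem:positive}.
\end{proof}

\section{The degeneracy divisor of a Lagrangian fibration}\label{sec:degeneracy}

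In this section, $f\colon X\to B$ and $V$ are as in Theorem~\ref{main}. Let $\beta$ be the Poisson bivector. The anticanonical section $\beta^n$ has no zeros on a general fiber, and so we may assume that $X$ is smooth and symplectic over $B^\circ$.

A local $1$-form $\alpha$ on $B$ determines a vertical vector field $\beta(f^*\alpha)$, which lifts to the functorial resolution $\tilde X$ of $X$. Contracting with a K\"ahler class on $\tilde X$ and using Lemma~\ref{lem:direct-image}, we get a morphism $\Omega_B^1\to\shE^\vee$. We denote its dual by
\[
\phi\colon\shE\to\shT_B.
\]
Over $B^\circ$, this is a nonzero constant multiple of the isomorphism $F^1\shV\cong\shT_{B^\circ}$ given by the symplectic form, and we use it to identify these two bundles. Freed's identity (see \cite{Freed} or \cite[\S3]{BS}) says that
\begin{equation}\label{eq:bracket}
\nabla_\xi\eta-\nabla_\eta\xi=[\xi,\eta]
\end{equation}
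for vector fields on $B^\circ$. Equivalently, the $\shV$-valued $1$-form $\sigma=\phi^{-1}$ is closed.

This has three standard consequences. The Hodge bundle of a local subvariation is a foliation. The cubic form $Q(\nabla_\xi\eta,\zeta)$ is symmetric, where $Q$ is the alternating polarization. Finally, the \emph{special K\"ahler form} $\omega=i\,h(\sigma,\sigma)$ is closed, where $h$ is the flat hermitian form that restricts to the Hodge metric on $F^1\shV$.

Let $\Delta$ be the union of the prime divisors along which $\phi$ is not an isomorphism. Since $\shE$ is reflexive, $\phi$ is an isomorphism on $B\setminus\Delta$. The next lemma refines a residue computation in \cite[\S3]{BS}.

\begin{lem}\label{lem:residue}
The morphism $\phi$ is tangent to $\Delta$. Along a component $E$ of $D$ that is not in $\Delta$, the residue of $\nabla$ vanishes on a hyperplane in the general fiber of $\shE|_E$. The local monodromy $\gamma$ around such a component satisfies $\rk(\gamma-1)\leq2$, and $\rk(\gamma-1)\leq1$ if $\gamma$ is unipotent.
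\end{lem}

\begin{proof}
Let $E=\{x=0\}$ be a prime divisor to which $\phi$ is not tangent. Near a general point of $E$, choose a section $s_1$ of $\shE$ and coordinates such that $\phi(s_1)=\partial_x$. Put $\shT'=\ker dx$ and $\shE'=\phi^{-1}(\shT')$. For a section $s$ of $\shE'$, equation \eqref{eq:bracket} reads
\[
\phi^{-1}[\partial_x,\phi(s)]=\nabla_{\partial_x}s-\nabla_{\phi(s)}s_1.
\]
The left side is a meromorphic section of $\shE'$, and the last term is a holomorphic section of $\tilde\shV$. Hence the residue preserves $\shE'|_E$. Moreover, the matrix $\Phi$ of $\phi\colon\shE'\to\shT'$ satisfies $x\partial_x\Phi=\Phi A$, where $A$ is holomorphic and $A|_E$ is the matrix of $\Res\nabla$ on $\shE'|_E$. The order of vanishing of $\det\Phi$ is therefore $\operatorname{tr}A|_E\leq0$. So $\Phi$ is invertible, which means that $E\not\subseteq\Delta$, and $A|_E=0$.

Now let $N$ be the logarithm of $\gamma$ on its generalized $1$-eigenspace. In the limit, $\ker(\gamma-1)=\ker N$ is a real mixed Hodge structure with types $(0,0)$, $(1,0)$, $(0,1)$. Its weight zero part is the image of $N$, and its $F^1$ contains the fiber of $\shE'$. Thus $\dim\ker(\gamma-1)\geq2(n-1)+\rk N$, which gives both bounds.
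\end{proof}

The divisor $\Delta$ can be detected by the metric. An \emph{arc} is a holomorphic germ $c\colon(\C,0)\to B$ that maps a punctured neighborhood of $0$ into $B^\circ$.

\begin{lem}\label{lem:area}
An arc $c$ has finite area with respect to $\omega$ if and only if $c(0)\notin\Delta$.
\end{lem}

\begin{proof}
Local sections of $\shE$ are square integrable at smooth points of $D$. So on $B\setminus\Delta$, the form $\omega$ has locally finite mass outside a set of codimension two. By the theorems of Skoda \cite{Skoda} and Harvey \cite{Harvey}, it extends to a closed positive current on $B\setminus\Delta$. If $c(0)\notin\Delta$, a local potential pulls back to a subharmonic function that is not identically $-\infty$, and so the area is finite.

If $c(0)\in\Delta$, let $\delta$ be a reduced local equation of $\Delta$. By Lemma~\ref{lem:residue}, $d\log\delta$ is a section of $\shE^\vee$, and so it has bounded norm by Lemma~\ref{lem:positive}. Thus $\omega\geq\varepsilon\, i\,d\log\delta\wedge\overline{d\log\delta}$ near $c(0)$ for some $\varepsilon>0$, and the area is infinite.
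\end{proof}

We first deal with the case where all the local monodromy is on $\Delta$. The first half of the proof is a variant of Lu's theorem \cite{Lu} that complete special K\"ahler manifolds are flat.

\begin{prop}\label{prop:flat}
If $D_0\subseteq\Delta$, then $V$ is constant, and $B$ is an equivariant compactification of a commutative algebraic group.
\end{prop}

\begin{proof}
The variation $V$ is defined on $B\setminus\Delta$. Let $\theta$ be its Higgs field, and view the tensor $(\xi,\eta)\mapsto\theta_\xi\eta$ as a holomorphic section $\Theta$ of $(\shE^\vee)^{\otimes3}$ over $B\setminus\Delta$. Choose coordinates $x,y_2,\dots,y_n$ at a smooth point of $\Delta=\{x=0\}$. The Schwarz lemma for the period map and Lemmas~\ref{lem:positive} and~\ref{lem:residue} give
\[
\|\theta_\xi\|\leq C\Bigl(|\xi(x)/x|+\sum_j|\xi(y_j)|\Bigr)\leq C'\|\xi\|,
\]
and so $\|\Theta\|$ is bounded there. By the curvature formula,
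\[
\partial\bar\partial\|\Theta\|^2(\xi,\bar\xi)\geq\|(1\otimes1\otimes\theta_\xi^*)\Theta\|^2 .
\]
Hence $\|\Theta\|^2$ extends to a plurisubharmonic function on $B$, and is constant. The inequality then gives $\theta_\xi^*\theta_\xi=0$, so that $\theta=0$. The monodromy group $G$ is now unitary and integral, hence finite.

Let $p\colon Z\to B$ be the normal Galois cover with group $G$, and let $U$ be the space of flat sections of $p^*F^1\shV$. By \eqref{eq:cover} and Lemma~\ref{lem:residue}, these are holomorphic vector fields on $Z$ that are tangent to $p^{-1}(\Delta)$. They commute by \eqref{eq:bracket}, and they trivialize the tangent bundle of $Z\setminus p^{-1}(\Delta)$. This open set is therefore a single orbit $U/\Lambda$, with $\Lambda\subseteq U$ discrete.

The group $\Pi=\pi_1(B\setminus\Delta)$ is an extension of $G$ by $\Lambda$, and acts freely on $U$ by affine transformations. It is thus torsion-free and virtually abelian, that is, a Bieberbach group, with rational holonomy representation $\Lambda_\Q$. Since $V$ is irreducible, its fiber $V_b$ is an isotypic $\Q[G]$-module. Since $\Lambda_\R\subseteq U\cong V_b\otimes\R$, the module $\Lambda_\Q$ is isotypic of the same type. By Theorem~\ref{thm:Lutowski}, $G$ acts trivially on $\Lambda$. If $\Lambda\neq0$, it follows that $G$ acts trivially on $V_b$. If $\Lambda=0$, then $G=\Pi$ is finite and torsion-free. In both cases $G=1$, and $V$ is constant.

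Finally, the Zariski closure of the image of $U$ in $\operatorname{Aut}^0(B)$ is a commutative algebraic group that acts faithfully with an open orbit.
\end{proof}

For the rest of this section, assume that $D_0$ has a component $E_0\not\subseteq\Delta$, with local monodromy $\gamma\neq1$.

\begin{lem}\label{lem:summand}
There is a summand $V'\subseteq V_\C$ with irreducible local system such that $F^1\shV'=F^1\shV$.
\end{lem}

\begin{proof}
Decompose $V_\C$ into variations $V_i$ with irreducible local systems. The sum of those on which $\gamma$ acts trivially is the fixed space of the normal closure of $\gamma$. This is a proper rational subvariation, hence zero. By Lemma~\ref{lem:residue}, there are therefore at most two summands. If there is only one, we are done.

Otherwise, $\gamma-1$ has rank one on both $V_1$ and $V_2$, and $\gamma$ is not unipotent. As $\det\gamma=1$, it follows that $\det(\gamma|_{V_i})\neq1$ for $i=1,2$. So $Q$ is degenerate on $V_i$, and therefore zero on $V_i$. The symmetric cubic form $Q(\nabla_\xi\eta,\zeta)$ thus vanishes whenever two of its arguments lie in the same summand, which means that it vanishes identically. Hence $F^1\shV$ is flat. Since $V_\C$ has length two, we can take $V'$ to be the local system of $F^1\shV$.
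\end{proof}

\begin{lem}\label{lem:meets}
Every nonconstant free rational curve in $B$ meets $D_0$.
\end{lem}

\begin{proof}
Suppose that the space $\cH_0$ of free morphisms $\PP^1\to B\setminus D_0$ of some fixed positive degree is nonempty. For $g\in\cH_0$, the variation $g^*V$ is constant. Let $b(\tau)$ be a holomorphic germ of a curve in $B^\circ$ with $b(0)=g(0)$. We lift it to a curve $g_\tau$ in $\cH_0$ by solving the differential equation $\partial_\tau g_\tau=\phi(s_\tau)$, where $s_\tau$ is the flat section of $g_\tau^*\shE$ with value $b'(\tau)$ at $0$. If $t$ is the coordinate on $\PP^1$, then because $\sigma$ is closed,
\begin{equation}\label{eq:transport}
\nabla_{\partial_\tau}(\partial_tg_\tau)=\nabla_{\partial_t}(\partial_\tau g_\tau)=0.
\end{equation}
So the tangent vectors $g'(0)$, for $g\in\cH_0$, span a nonzero flat subbundle of $F^1\shV$ on a dense Zariski open set. By Lemma~\ref{lem:summand}, they span all of $F^1\shV$, which is therefore flat and unitary.

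Near a general point of $E_0=\{x=0\}$, Lemma~\ref{lem:residue} now gives multivalued flat sections $u_1,\dots,u_n$ and a number $\alpha\in(-1,0)$ such that $x^\alpha u_1,u_2,\dots,u_n$ is a frame of $\shT_B$. The $1$-forms dual to the $u_j$ are closed. They have primitives $a_1,\dots,a_n$, where $a_2,\dots,a_n$ are holomorphic and $a_1$ is $x^{1+\alpha}$ times a unit. After changing $x$, we have $a_1=x^{1+\alpha}$, and $x,a_2,\dots,a_n$ are coordinates centered at our point.

Let $\Omega$ be the product of a sector in $x$ and a polydisk in the other coordinates. Choose $g\in\cH_0$ with $g(0)\in\Omega$ and $da_1(g'(0))\neq0$. For $b\in\Omega$, define a germ of a curve $g_b$ through $b$ by
\begin{equation}\label{eq:translate}
a_j(g_b(t))=a_j(b)+a_j(g(t))-a_j(g(0)),\qquad j=1,\dots,n.
\end{equation}
By \eqref{eq:transport}, $g_b$ is the germ of an element of $\cH_0$ when $b$ is near $g(0)$. The jets of a given order of the elements of $\cH_0$ form a constructible set. The jet of $g_b$ depends holomorphically on $b$, and so it belongs to this set for all $b$ outside a proper analytic subset of $\Omega$. Since jets of a fixed high order separate the points of $\cH_0$, we conclude that $g_b$ extends to an element of $\cH_0$ for very general $b\in\Omega$.

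But if $b$ is close to the origin, the right side of \eqref{eq:translate} for $j=1$ vanishes at some small value of $t$. Then $g_b$ meets $E_0$, which is a contradiction.
\end{proof}

\section{Minimal rational curves and their monodromy}\label{sec:web}

In this section, $V$ is any variation on $B^\circ$, and $\phi\colon\shE\to\shT_B$ is any nonzero morphism. We make the following assumption.
\begin{itemize}
\item[$(*)$] The local system $V$ is irreducible, $D_0\neq\emptyset$, and every nonconstant free rational curve meets $D_0$.
\end{itemize}
On a general complete intersection curve of high degree, $V$ is still irreducible. By Lemma~\ref{lem:positive}, the image of $\phi$ has positive degree on this curve, and so $B$ is uniruled by Miyaoka's generic semipositivity theorem \cite{Miyaoka}.

Fix $\cK$ as in Theorem~\ref{thm:vmrt} and a general point $b$. Let $G\subseteq\operatorname{GL}(V_b)$ be the monodromy group, and let $I$ be the set of components of $\cK_b$, which we call \emph{branches}. After shrinking $B^\circ$, the set $I$ is the fiber of a connected finite covering space of $B^\circ$.

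By Lemma~\ref{lem:groups}, the curves in a branch $k$ all have the same group $G_k\subseteq G$. We get an orthogonal decomposition of Hodge structures
\[
V_b=W_k\oplus V_b^{G_k},\qquad W_k=\sum_{\gamma\in G_k}(\gamma-1)V_b,
\]
and $W_k\neq0$ by $(*)$. The groups $G_k$ and the spaces $W_k$ are permuted by $\pi_1(B^\circ,b)$ according to its action on $I$. This is the splitting used in \cite[\S4]{BS}.

\begin{lem}\label{lem:linear}
The component of $\cC_b$ corresponding to $k$ is a linear space $\PP(T_k)$, and $\phi(F^1W_k)\subseteq T_k$. Moreover, $\sum_kW_k=V_b$, and for $k\neq l$ we have $T_k\cap T_l=0$ and $W_k\cap W_l=0$.
\end{lem}

\begin{proof}
The sum of the $W_k$ is $G$-stable, hence equal to $V_b$. So $\phi(F^1W_k)\neq0$ for some $k$. As $b$ is general and the covering is connected, this holds for every $k$. By Lemma~\ref{lem:groups}, $\phi(F^1W_k)$ lies in the fiber of the ample part of $g^*\shT_B$ for a general curve $g$ in the branch $k$. Linearity and the inclusion now follow from Theorem~\ref{thm:vmrt}.

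Let $\pi\colon\cP\to M$ be the $\PP^d$-bundle in that theorem, and $\mu\colon\cP\to B$ the natural map. We shrink $M$ so that it is smooth. The bundles $\omega_\cP$ and $\mu^*\omega_B$ have the same degree on lines, and so $\mu$ is \'etale after shrinking $M$ again. We identify $I$ with $\mu^{-1}(b)$, and write $P_k$ for the fiber of $\pi$ through $k$.

The following argument is Hwang's \cite[Prop.~2.2]{Hwang07}. If $T_k\cap T_l\neq0$ at a general point, then the two local foliations intersect in a foliation of positive rank. So $P_k\times_BP_l$ contains a projective curve through $(k,l)$. On its normalization, the pullbacks of $\shT_{P_k}$ and $\shT_{P_l}$ are both ample subbundles of the pullback of $\shT_B$ with trivial quotient. They must coincide, whence $T_k=T_l$ and $k=l$.

It follows that $\phi$ vanishes on $F^1(W_k\cap W_l)$ for $k\neq l$. The $G$-stable subspace $\sum_{k\neq l}W_k\cap W_l$ is therefore proper, hence zero.
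\end{proof}

In particular, the action of $\pi_1(B^\circ,b)$ on $I$ factors through $G$, the group $G_k$ fixes $k$, and $G_k\cap G_l=1$ for $k\neq l$. We shrink $M$ until every component of $\mu^{-1}(D_0)$ dominates it. The decompositions above then define a splitting
\begin{equation}\label{eq:splitting}
\mu^*V=W\oplus\Vfix .
\end{equation}
Here $\Vfix$ has trivial local monodromy on $\cP$, and so it is pulled back from $M$, while $\phi$ maps $\shE(W)$ into $\shT_{\cP/M}$.

There are two cases, depending on how the groups $G_k$ act on $I$. Let $\gamma\in G_k$ and $l\neq k$. Lemma~\ref{lem:linear} shows that
\begin{equation}\label{eq:alternative}
\begin{aligned}
\gamma l=l\quad&\Longrightarrow\quad\gamma\text{ is the identity on }W_l,\\
\gamma l\neq l\quad&\Longrightarrow\quad\gamma-1\colon W_l\to W_k\text{ is bijective.}
\end{aligned}
\end{equation}
Indeed, in the first case $(\gamma-1)W_l\subseteq W_k\cap W_l$, and in the second case the kernel lies in $W_l\cap W_{\gamma l}$.

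We speak of the \emph{split case} if every $G_k$ acts trivially on $I$. Then $V_b$ is the orthogonal direct sum of the $W_k$, and $V_b^{G_k}=\bigoplus_{l\neq k}W_l$. In the \emph{nonsplit case}, every $G_k$ contains an element $\gamma$ that moves some branch $l$. Then $W_k\subseteq W_l+W_{\gamma l}$, and so $V_b=\sum_{l\neq k}W_l$ for every $k$.

\begin{lem}\label{lem:tangent}
Let $E$ be a component of $D_0$. If we are in the nonsplit case, or if the local monodromy around $E$ acts nontrivially on $I$, then $\phi$ is tangent to $E$.
\end{lem}

\begin{proof}
Take $b$ close to a general point of $E$, and let $\gamma\neq1$ be the local monodromy. Each branch $l$ determines a valuation of $\C(\cP)$ lying over $E$. Call $l$ \emph{vertical} if this valuation is nontrivial on $\C(M)$.

If $l$ is not vertical, then because $\pi$ is proper, the valuation is centered on a divisor in $\cP$ that dominates $M$. A general line crosses this divisor transversely, and $\mu$ is \'etale, so that $\gamma\in G_l$. This happens for at most one $l$. In the split case, it does not happen at all if $\gamma$ acts nontrivially on $I$. Under either hypothesis, $V_b$ is therefore the sum of the $W_l$ over the vertical branches.

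Choose coordinates $x,y_2,\dots,y_n$ with $E=\{x=0\}$, and a local covering $p$, given by $x=a^e$, on which all branches are single-valued. Let $l$ be vertical, and let $s$ be a section of $\shE(W_l)$ on the covering. By \eqref{eq:cover},
\[
\phi(s)=\xi\,a\partial_a+\sum_j\eta_j\partial_{y_j},
\]
with $\eta_j$ holomorphic and $\xi$ meromorphic. This vector field annihilates the pullback of every rational function on $M$. At a general point of $E$, one such pullback has the form $a^m\epsilon$, with $m\neq0$ and $\epsilon$ a unit. Hence
\[
\xi\,(m+a\partial_a\log\epsilon)+\sum_j\eta_j\partial_{y_j}\log\epsilon=0,
\]
and so $\xi$ is holomorphic. By semisimplicity, the sheaves $\shE(W_l)$ for vertical $l$ generate $\shE(p^*V)$. Thus $\phi(s)(x)$ is divisible by $a^e$ for every section $s$ of $\shE(p^*V)$. By \eqref{eq:cover}, $\phi(s)(x)$ vanishes on $E$ for every section $s$ of $\shE$.
\end{proof}

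\section{Products of projective spaces}\label{sec:product}

We return to a Lagrangian fibration with $D_0\not\subseteq\Delta$, and replace $V$ by the summand in Lemma~\ref{lem:summand}. This does not change $\shE$, $\phi$, $\omega$ or $D_0$. Assumption $(*)$ holds by Lemma~\ref{lem:meets}. Since $\phi$ is not tangent to any divisor outside $\Delta$, Lemma~\ref{lem:tangent} has two consequences: we are in the split case, and the covering of $B^\circ$ with fiber $I$ extends to a covering space of $B\setminus\Delta$. Our goal is the following result.

\begin{prop}\label{prop:one-branch}
There is only one branch.
\end{prop}

We first describe a neighborhood of $P_k$.

\begin{lem}\label{lem:transverse}
We have $T_k=F^1W_k$. The image of $\shE(\Vfix)$ is a foliation that is everywhere transverse to a general fiber $P$ of $\pi$, and $P\cap\mu^{-1}(\Delta)$ is either empty or a hyperplane.
\end{lem}

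\begin{proof}
The morphism $\shE(\Vfix)\to\pi^*\shT_M$ is generically surjective and is pulled back from $M$. Let $N$ be its kernel. Take local sections $s$ of $\shE(\Vfix)$ and $\nu$ of $N$ that are pulled back from $M$. Both are flat in the directions of the fibers. As vector fields, $s$ is projectable and $\nu$ is vertical. Hence $\nabla_s\nu=[s,\nu]$ is vertical, and so it lies in $N$. This shows that $N$ is flat on a dense Zariski open set.

The fiber $N_k\subseteq T_k$ is thus preserved by the stabilizer of $k$, which contains every $G_l$. For $l\neq k$ and $\gamma\in G_l$, we get
\[
(\gamma-1)N_k\subseteq N_k\cap W_l\subseteq T_k\cap T_l=0.
\]
So $N_k$ is fixed by all the groups $G_l$, including $G_k$, and therefore $N_k=0$. This gives $T_k=F^1W_k$.

On $P$, the morphism $\shE(\Vfix)\to\pi^*\shT_M$ is now an isomorphism between trivial bundles. Hence $P\cap\mu^{-1}(\Delta)$ is the degeneracy divisor of $\shE(W)|_P\to\shT_P$. On a general line, the source is ample of rank $d$ and the target has degree $d+1$. So this divisor has degree at most one.
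\end{proof}

Write $Y=\prod_{k\in I}P_k$, and let $\omega_k$ be the pullback of $\omega$ to $P_k\cap\mu^{-1}(B^\circ)$.

\begin{lem}\label{lem:product}
There is a finite group $\Gamma\subseteq\operatorname{Aut}(Y)$ and a rational map $\Psi\colon Y\dashrightarrow B$ that identifies $B$ birationally with $Y/\Gamma$. It takes the factors of $Y$ to the branches, and $\Psi^*\omega=\sum_k\pr_k^*\omega_k$.
\end{lem}

\begin{proof}
Near $b$, we have $\shT_B=\bigoplus_kT_k$, and every partial sum is a foliation. This defines a germ of a biholomorphism $\Psi$ from $Y$ to $B$. The orthogonal decomposition $V=\bigoplus_k W_k$ expresses $\omega$ as a sum of closed forms, of which the $k$-th has kernel $\bigoplus_{l\neq k}T_l$. This gives the formula for $\Psi^*\omega$.

By Lemma~\ref{lem:transverse}, the foliation $\bigoplus_{l\neq k}T_l$ trivializes $\cP$ in a neighborhood of $P_k$. If we fix all the coordinates but the $k$-th, then $\Psi$ therefore extends to an isomorphism from $P_k$ onto a fiber of $\pi$, followed by $\mu$. A holomorphic function that is rational in each group of variables separately is rational \cite[IX, \S5]{BM}. So $\Psi$ is a generically finite rational map. The description of its restrictions is a constructible condition, and so it is valid through a general point of $Y$.

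Let $y,y'$ be two points in a general fiber of $\Psi$. The germ $\Psi^{-1}\circ\Psi$ from $y$ to $y'$ permutes the coordinate foliations, and so it is a product of local maps between the factors. By the description above, each of them extends to an isomorphism of projective spaces. The finite group $\Gamma=\{\gamma\in\operatorname{Aut}(Y):\Psi\circ\gamma=\Psi\}$ is therefore transitive on a general fiber.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one-branch}]
By Lemma~\ref{lem:product}, the monodromy action on $I$ is the action of $\Gamma$ on the factors of $Y$. Suppose that $|I|\geq2$. Then some $\gamma\in\Gamma$ permutes the factors nontrivially. Let $m$ be its order.

Put $Y'=\prod_k\bigl(P_k\setminus\mu^{-1}(\Delta)\bigr)$. By Lemma~\ref{lem:area}, this is the set of endpoints of arcs of finite area for $\Psi^*\omega$, and so it is preserved by $\Gamma$. By Lemma~\ref{lem:transverse}, either $Y'=Y$, or $Y'$ is an affine space on which $\Gamma$ acts by affine transformations. In both cases, $\gamma$ has a fixed point in $Y'$.

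Choose local coordinates at this point in which $\gamma$ is diagonal, with eigenvalues $\zeta^{m_j}$, where $\zeta=e^{2\pi i/m}$ and $m_j\geq1$. For general constants $c_j$, the arc $\alpha(t)=(c_jt^{m_j})_j$ lies, for small $t\neq0$, in the locus where $\Psi$ is an unramified covering of an open subset of $B^\circ$. It has finite area, and $\alpha(\zeta t)=\gamma\alpha(t)$. Hence $\Psi(\alpha(t))=c(t^m)$ for an arc $c$ in $B$ of finite area, and $c(0)\notin\Delta$ by Lemma~\ref{lem:area}.

The monodromy of $I$ along a small loop in $c$ is the nontrivial permutation given by $\gamma$. This is impossible, because the covering with fiber $I$ extends over $B\setminus\Delta$.
\end{proof}

\section{Bases of Picard number one}\label{sec:picard}

In this section there is no Poisson structure, and \eqref{eq:bracket} is not available.

\begin{prop}\label{prop:picard}
Let $B$ be simply connected of Picard number one, and let $V$ be a variation whose local system is irreducible and nontrivial. If there is a nonzero morphism $\phi\colon\shE(V)\to\shT_B$, then $B\cong\PP^n$.
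\end{prop}

The group $G$ is generated by the conjugates of the local monodromies, and every curve meets every component of $D_0$. So $(*)$ holds, and the groups $G_k$ generate $G$. If $|I|=1$, then $\mu$ is an open embedding. No divisor in $B$ can avoid a fiber of $\pi$, and so $M$ is a point and $B\cong\PP^n$.

We assume from now on that $|I|\geq2$, and derive a contradiction. Since $G$ is transitive on $I$, we are in the nonsplit case. Put $U=V_b$ and $r=\dim W_k$, and let $\pr_k\colon U\to W_k$ be the projection with kernel $U^{G_k}$.

\begin{lem}\label{lem:finite}
The group $G$ is finite, and $F^1\shV=\shV$.
\end{lem}

\begin{proof}
Let $l$ be a branch moved by $G_k$. By \eqref{eq:alternative}, $\pr_k\colon W_l\to W_k$ is bijective. An element of $G_k$ that fixes $l$ is the identity on $W_l$, hence on $W_k$, hence on $U$. So $G_k$ intersects the kernel $G'$ of the action on $I$ trivially. In particular, $G_k$ is finite. Since $G'$ is normal and normalizes $G_k$, it commutes with every $G_k$, and therefore consists of scalars. As $\det G$ is generated by finitely many roots of unity, $G'$ is finite, and so is $G$. By the theorem of the fixed part, $F^1\shV$ is now flat, and it is nonzero.
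\end{proof}

\begin{lem}\label{lem:subspace}
Let $U'\subsetneq U$ be a subspace with the following property: if $x\in W_k$ and $y\in W_l$ with $k\neq l$, and $x+y\in U'$, then $x,y\in U'$. Then $U'\cap W_k=0$ for all $k$.
\end{lem}

\begin{proof}
It is enough to show that $U''=\sum_l(U'\cap W_l)$ is $G$-stable. Let $x\in U'\cap W_l$ and $\gamma\in G_k$. If $k\neq l$, then in the decomposition
\[
x=\gamma x-(\gamma-1)x\in W_{\gamma l}\oplus W_k
\]
both terms lie in $U'$, and so $\gamma x\in U''$. If $k=l$, we first apply this decomposition with an element of some $G_j$ that moves $l$. This writes $x$ as a sum of two vectors to which the previous case applies.
\end{proof}

By Lemma~\ref{lem:linear}, we can take $U'=\ker\phi_b$. Thus $\phi_b$ is injective on every $W_k$.

Let $p\colon Z\to B$ be the normal Galois cover with group $G$, and put $Z^\circ=Z\setminus p^{-1}(D_0)$. We identify $U$ with the space of flat sections of $p^*V$. By \eqref{eq:cover} and Lemma~\ref{lem:tangent}, $\phi$ turns them into holomorphic vector fields on $Z$ whose flows preserve $Z^\circ$. This map is injective because $U$ is irreducible.

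The line bundle $L=\det\shE$ has positive degree on the curves in $\cK$, and so $L^m$ is very ample for some $m\geq1$. A basis of $U$ defines a section $\delta$ of $p^*L$ with no zeros on $Z^\circ$. For $s\in H^0(B,L^m)$, we denote by $\hat s=p^*s/\delta^m$ the resulting regular function on $Z^\circ$.

\begin{lem}\label{lem:translations}
The vector fields in $U$ commute, and $u^{mr+1}(\hat s)=0$ for all $u\in W_k$ and all $s\in H^0(B,L^m)$.
\end{lem}

\begin{proof}
In terms of \eqref{eq:splitting}, a flat section is the sum of a vertical vector field on $\cP$ and a projectable one. So every $u\in U$ preserves each of the foliations $T_l$. For $k\neq l$, the elements of $[W_k,W_l]$ are thus tangent to $T_k\cap T_l$, and vanish.

Now let $P\cong\PP^d$ be a general fiber of $\pi$, and $H=P\cap\mu^{-1}(D_0)$. We have $\deg H\geq2$, because $G_k\neq1$. Identify $\shT_P(-\log H)$ with the subsheaf of $\C^{d+1}\otimes\shO(1)$ consisting of the derivations that annihilate the equation of $H$. On a general line, $\shE(W)$ is ample of rank $r$ and injects into this sheaf. It therefore maps isomorphically onto $N\otimes\shO(1)$, for an $r$-dimensional subspace $N\subseteq\C^{d+1}$. In particular, $L$ has degree $r$ on lines. Two general points are joined by a general line, and so $N$ does not depend on the line. It annihilates the equation of $H$, which means that $H$ is a cone with vertex $\PP(N)$.

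The projection $q\colon P\setminus\PP(N)\to\PP^{d-r}$ is the total space of $N\otimes\shO(1)$. Hence $W|_P$ is pulled back along $q$, and $\shE(W|_P)=q^*\shE'$, where $\shE'$ is ample on a general line. In the decomposition
\[
\Hom\bigl(q^*\shE',N\otimes\shO(1)\bigr)=\bigoplus_{j\geq0}\Hom\bigl(\shE',N\otimes\Sym^jN^\vee\otimes\shO(1-j)\bigr),
\]
all the terms with $j\geq1$ vanish. So the flat sections of $W$ act by translations on the fibers of $q$.

It follows that the elements of $W_k$ commute, and that a general integral curve $t\mapsto\exp(tu)z$ of a nonzero $u\in W_k$ lies over a linearly parametrized line. It extends to a morphism $\PP^1\to Z$ on which $p^*L$ has degree $r$, and on which $\delta$ vanishes only at infinity. Hence $\hat s(\exp(tu)z)$ is a polynomial in $t$ of degree at most $mr$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:picard}]
The Hodge metric on $U$ is $G$-invariant, and the operators
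\[
A_k=\pr_k-\frac{r}{\dim U}\cdot\mathrm{id}
\]
are self-adjoint and traceless. Their sum commutes with $G$, and so $\sum_kA_k=0$. Let $\mathfrak g\subseteq\mathfrak{sl}(U)$ be the complex Lie algebra that they generate.

We claim that $\mathfrak g$ acts irreducibly. If $U'\subsetneq U$ is $\mathfrak g$-stable, then the orthogonal projection onto $U'$ preserves every $W_k$. Lemma~\ref{lem:subspace} gives $\pr_k(U')=U'\cap W_k=0$ for all $k$, and so $U'=0$. It follows that $\mathfrak g$ is semisimple, and it is nonzero because $\dim U\geq2$. Let $S\subseteq U$ be the cone of highest weight vectors. It is an irreducible variety, and $S\setminus\{0\}$ is a single orbit of the connected group with Lie algebra $\mathfrak g$. It is also $G$-stable, because $G$ normalizes $\mathfrak g$.

Since the $W_k$ span $U$, Lemma~\ref{lem:translations} shows that $\hat s(\exp(u)z)$ is a regular function of $(u,z)\in U\times Z^\circ$. The curves
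\[
g_{u,z}(t)=p\bigl(\exp(tu)z\bigr),\qquad(u,z)\in S\times Z^\circ,
\]
therefore form an algebraic family that dominates $B$. On a dense $G$-stable Zariski open subset of $S\times Z^\circ$, they are nonconstant, free, and of constant $L$-degree $e$. This subset is connected, and so the groups attached to the $g_{u,z}$ by Lemma~\ref{lem:groups} are all the same subgroup of $G$. This subgroup is normal, because $g_{\gamma u,\gamma z}=g_{u,z}$ for $\gamma\in G$, and it is nontrivial by $(*)$. It thus has no nonzero fixed vectors in $U$. So $\shE$ is ample on a transverse deformation of $g_{u,z}$, which gives
\begin{equation}\label{eq:lower}
e\geq\dim U.
\end{equation}

Fix a general pair $(u_0,z)$, and a section $s$ that does not vanish at $g_{u_0,z}(\infty)$. Then $\hat s(\exp(tu_0)z)$ has degree $me$ in $t$. Let $R\in\Sym^{me}U^\vee$ be the homogeneous component of degree $me$ of the polynomial $u\mapsto\hat s(\exp(u)z)$. It satisfies $R(u_0)\neq0$.

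By Lemma~\ref{lem:translations}, $R$ has degree at most $mr$ in the variables of $W_k$. The linear vector field $A_k$ acts on $\Sym^{me}U^\vee$ as a self-adjoint operator. On monomials of degree $j$ in the variables of $W_k$, its eigenvalue is $j-mer/\dim U$, and by \eqref{eq:lower}, this is nonpositive when $j\leq mr$. Hence $\langle A_kR,R\rangle\leq0$, with equality only if $A_kR=0$. Since $\sum_kA_k=0$, equality holds for every $k$. So $R$ is $\mathfrak g$-invariant, and therefore constant on $S$. This contradicts $R(0)=0\neq R(u_0)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $V$ is constant, then $D_0=\emptyset$, and Proposition~\ref{prop:flat} gives (2). If $V$ is not constant, the same proposition shows that $D_0\not\subseteq\Delta$. By Proposition~\ref{prop:one-branch}, there is a single branch $k$, and so $\mu\colon\cP\to B$ is an open embedding. Lemma~\ref{lem:linear} gives $T_k\supseteq\phi(F^1V_b)=T_bB$. Thus $d=n$, and $B=\cP\cong\PP^n$.
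\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Suppose that $B$ is not a projective space. Since $X$ is simply connected, so is $B$, and $V=R^1f_*\C_X$ has no trivial summand by the global invariant cycle theorem. Applying Proposition~\ref{prop:picard} to each irreducible summand, we find $\Hom(\shE,\shT_B)=0$. By Lemma~\ref{lem:direct-image},
\[
H^0\bigl(B,\shT_B\otimes R^1f_*\shO_X\bigr)=0.
\]
The Leray spectral sequence now shows that $H^j(B,\shT_B)\to H^j(X,f^*\shT_B)$ is surjective for $j=1$ and injective for $j=2$. By Horikawa's costability theorem \cite[Thm.~8.1]{Horikawa}, these two conditions imply that $f$ is stable.
\end{proof}

\begin{remark}\label{rmk:examples}
Hilbert schemes of points on rational elliptic surfaces are Poisson \cite{Bottacin}, and give examples for Theorem~\ref{main}(1) in every even dimension that are not symplectic. For (2), let $B$ be a smooth projective equivariant compactification of a commutative group, with fundamental vector fields $v_1,\dots,v_n$, and let $A$ be a simple torus of dimension $n$. Then $B\times A\to B$ is Lagrangian for the Poisson structure $\sum_jv_j\wedge\partial/\partial z_j$.

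The product of two rational elliptic surfaces is fibered over $\PP^1\times\PP^1$, and so irreducibility is needed. For smoothness, let $\Lambda$ be the root lattice of type $A_2$, and $C$ an elliptic curve. The invariant form on $\Lambda$ defines a Poisson structure of the same shape on
\[
X=\bigl(\PP(\Lambda_\C\oplus\C)\times(\Lambda\otimes C)\bigr)/S_3.
\]
Here $V$ is irreducible and not constant, but the base is $\PP(1,2,3)$. We do not classify the bases that occur when $V$ is reducible or $B$ is singular.
\end{remark}

\begin{remark}
Theorem~\ref{second} also applies in odd dimension. For instance, the blowup of $\PP^3$ in the eight base points of a general net of quadrics is fibered over $\PP^2$, and this fibration disappears when the points are moved into general position.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Araujo} C.~Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. \textbf{335} (2006); arXiv:math/0410584.

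\bibitem{BS} B.~Bakker and Ch.~Schnell, \emph{A Hodge-theoretic proof of Hwang's theorem on base manifolds of Lagrangian fibrations}, arXiv:2311.08977 (2023).

\bibitem{BM} S.~Bochner and W.~T.~Martin, \emph{Several complex variables}, Princeton University Press, 1948.

\bibitem{Bottacin} F.~Bottacin, \emph{Poisson structures on Hilbert schemes of points of a surface and integrable systems}, Manuscripta Math. \textbf{97} (1998).

\bibitem{Deligne} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Birkh\"auser, 1987.

\bibitem{Freed} D.~Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. \textbf{203} (1999).

\bibitem{Fujita} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978).

\bibitem{GL} D.~Greb and Ch.~Lehn, \emph{Base manifolds for Lagrangian fibrations on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2014).

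\bibitem{Harvey} R.~Harvey, \emph{Removable singularities for positive currents}, Amer. J. Math. \textbf{96} (1974).

\bibitem{Horikawa} E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976).

\bibitem{Hwang07} J.-M.~Hwang, \emph{Deformation of holomorphic maps onto Fano manifolds of second and fourth Betti numbers 1}, Ann. Inst. Fourier \textbf{57} (2007).

\bibitem{Hwang08} J.-M.~Hwang, \emph{Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent. Math. \textbf{174} (2008).

\bibitem{Hwang09} J.-M.~Hwang, \emph{Unobstructedness of deformations of holomorphic maps onto Fano manifolds of Picard number 1}, arXiv:0908.2009.

\bibitem{HM} J.-M.~Hwang and N.~Mok, \emph{Birationality of the tangent map for minimal rational curves}, Asian J. Math. \textbf{8} (2004).

\bibitem{IM} A.~Iliev and L.~Manivel, \emph{Severi varieties and their varieties of reductions}, J. Reine Angew. Math. \textbf{585} (2005).

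\bibitem{Kebekus} S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem{KollarDual} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. \textbf{123} and \textbf{124} (1986).

\bibitem{KollarBook} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KollarDef} J.~Koll\'ar, \emph{Deformations of elliptic Calabi--Yau manifolds}, arXiv:1206.5721.

\bibitem{LT} Y.~Li and V.~Tosatti, \emph{Special K\"ahler geometry and holomorphic Lagrangian fibrations}, C. R. Math. \textbf{362} (2024).

\bibitem{Liu} Z.~Liu, \emph{Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, arXiv:2610.20496.

\bibitem{Lu} Z.~Lu, \emph{A note on special K\"ahler manifolds}, Math. Ann. \textbf{313} (1999).

\bibitem{Lutowski} R.~Lutowski, \emph{Flat manifolds with homogeneous holonomy representation}, Publ. Math. Debrecen \textbf{99} (2021); arXiv:1803.07177.

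\bibitem{Mat99} D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology \textbf{38} (1999).

\bibitem{Mat05} D.~Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. \textbf{127} (2005).

\bibitem{Miyaoka} Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46} (1987).

\bibitem{OpenAI} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, 2026, github.com/openai/math.

\bibitem{Peters} C.~Peters, \emph{A criterion for flatness of Hodge bundles over curves and geometric applications}, Math. Ann. \textbf{268} (1984).

\bibitem{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem{Skoda} H.~Skoda, \emph{Prolongement des courants, positifs, ferm\'es de masse finie}, Invent. Math. \textbf{66} (1982).

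\bibitem{Takegoshi} K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995).

\bibitem{Voisin} C.~Voisin, \emph{Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, Geometry of moduli, Abel Symp. \textbf{14}, Springer, 2018.

\end{thebibliography}

\end{document}
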